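\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\FHC}{\mathcal{FHC}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Reee}{\operatorname{Re}}
\newcommand{\ldens}{\underline{\operatorname{dens}}}

\title{\bf Frequently Birkhoff-universal functions whose indicator diagram is a segment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.-P. Beise determined the line segments $K$ for which translation is frequently hypercyclic on $\Exp(K)$, the space of entire functions of exponential type with conjugate indicator diagram in $K$. We give a short proof of his theorem. The existence part rests on one Cauchy integral and one elementary inequality, and the non-existence part on the Schwarz lemma in a disc. As a by-product, the functions can be chosen to grow arbitrarily slowly on the real axis.
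\end{abstract}

\section{Introduction and Main Results}

A continuous linear operator $T$ on a Fr\'echet space $X$ is \textbf{hypercyclic} if one of its orbits is dense. Following F. Bayart and S. Grivaux \cite{BG}, one calls $x\in X$ a \textbf{frequently hypercyclic vector} if, whenever $U\subset X$ is open and non-empty, the set $A=\{n\in\N:T^nx\in U\}$ has positive \textbf{lower density}
\[
\ldens(A):=\liminf_{r\to\infty}\frac{\#(A\cap[1,r])}{r}.
\]
These vectors form the set $\FHC(T,X)$.

The oldest example, due to G. D. Birkhoff \cite{Bi}, is the translation $T_1f=f(\cdot+1)$ on the space $H(\C)$ of entire functions. It has frequently hypercyclic vectors \cite{BG}, known as \textbf{frequently Birkhoff-universal functions}. Their exponential type can be arbitrarily small, but it cannot be zero (see \cite{BBG}). Finer information comes from measuring growth on each ray separately.

For a non-empty compact convex set $K\subset\C$, put $H_K(z):=\max_{u\in K}\Reee(uz)$. Every entire $f\not\equiv0$ of exponential type has a \textbf{conjugate indicator diagram} $K(f)$. This is the non-empty compact convex set for which
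\begin{equation}\label{ind}
h_f(\Theta):=\limsup_{r\to\infty}\frac{\log|f(re^{i\Theta})|}{r}=H_{K(f)}(e^{i\Theta}),\qquad \Theta\in[-\pi,\pi].
\end{equation}
The space $\Exp(K)$ consists of $0$ and the functions with $K(f)\subset K$. Equivalently, it consists of the entire functions for which all the norms
\[
\|f\|_\varepsilon:=\sup_{z\in\C}|f(z)|\,e^{-H_K(z)-\varepsilon|z|},\qquad \varepsilon>0,
\]
are finite, and these norms make it a Fr\'echet space (cf. \cite{BeGa}, \cite{Mo}). Since $H_K$ is subadditive, $T_1$ and $T_1^{-1}$ act continuously on $\Exp(K)$. Our purpose is to give a simple proof of the following result of H.-P. Beise \cite[Theorem 1]{Be1}.

\begin{theorem}[Beise]\label{main}
Let $K=[v,w]$ be the closed segment with endpoints $v,w\in\C$. Then $T_1$ has a frequently hypercyclic vector in $\Exp(K)$ if and only if $v$ and $w$ are distinct points of $i\R$.
\end{theorem}

The original proof is the only one of the whole statement that we know. Related results, also based on the Borel transform, are in \cite{BM} and \cite{Be2}. For existence, \cite{Be1} combines the Borel isomorphism, K\"othe duality, the frequent universality criterion and Ansari's theorem for frequent hypercyclicity. For non-existence, it uses Carleman's formula. We need only the basic frequent hypercyclicity criterion, the theorems of Cauchy, Runge and Rouch\'e, and the Schwarz lemma.

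The same argument gives a growth bound on the real axis. In \cite[Theorems 2 and 3]{Be1}, the bound below is obtained for hypercyclic functions with arbitrary $q$, and for frequently hypercyclic functions with $q(r)=1+r^c$, $c>1$.

\begin{theorem}\label{slow}
Suppose that the compact convex set $K$ meets $i\R$ in more than one point, and that $q:[0,\infty)\to[1,\infty)$ tends to infinity. Then some $f\in\FHC(T_1,\Exp(K))$ satisfies $|f(x)|=O(q(|x|))$ on $\R$.
\end{theorem}

\begin{remark}
Several ideas below are not ours. Comparing the growth of a function with the zeros forced by frequent hypercyclicity goes back to S. Shkarin \cite{Sh} and to \cite{BBG}. We produce these zeros by Rouch\'e's theorem, as in \cite{Be1}. Lemma \ref{zeros} also follows from Carleman's formula (cf. \cite[Lemma 2]{Be1}); our contribution there is the direct proof.

Dilations $f(tz)$ and test functions of quadratic decay both occur in \cite{Be1}. The density of the polynomials in $\Exp(K)$ for $0\in K$ is proved in \cite{Be1} and \cite[Section 2]{BM} through the Borel transform. We use instead the Hadamard product integral, as in the classical proof of the Borel--Okada theorem. Damping a polynomial by a power of $\sin z/z$ is a standard device which, as we recall, has been used before for $T_1$ on $H(\C)$.
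\end{remark}

\section{Auxiliary Results and Proofs}

The one result that we take from linear dynamics is the following criterion from \cite{BG}, in the form given by A. Bonilla and K.-G. Grosse-Erdmann \cite[Theorem 2.1]{BGE} (see also \cite[Theorem 9.9]{GP}).

\begin{theorem}[Frequent Hypercyclicity Criterion]\label{crit}
Let $T$ be a continuous linear operator on a separable Fr\'echet space $X$. Let $X_0\subset X$ be dense, and let $S:X_0\to X_0$ be a map such that, for each $x\in X_0$, we have $TSx=x$ and both $\sum_{n\ge1}T^nx$ and $\sum_{n\ge1}S^nx$ converge unconditionally. Then $\FHC(T,X)\neq\emptyset$.
\end{theorem}

For a non-singleton segment $L\subset i\R$, let $X_L$ be the space of entire functions $g$ that satisfy, for some constant $C$,
\begin{equation}\label{decay}
|g(z)|\le \frac{C\,e^{H_L(z)}}{(1+|z|)^{2}},\qquad z\in\C.
\end{equation}
As $H_L(z)$ depends only on $\Imm z$, this space is invariant under $T_1$ and $T_1^{-1}$.

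\begin{lemma}\label{dense}
If $K\supset L$ is compact and convex, then $\Exp(K)$ is separable and $X_L$ is dense in it.
\end{lemma}

\begin{proof}
Multiplication by $e^{-\alpha z}$ maps $\Exp(K)$ isometrically onto $\Exp(K-\alpha)$, and for $\alpha\in L$ it maps $X_L$ onto $X_{L-\alpha}$. We may therefore assume that $L=[-id,id]$ with $d>0$. Then $H_K(z)\ge H_L(z)=d\,|\Imm z|$, and $\Exp(K)$ contains the polynomials.

We first show that the polynomials are dense, which also gives separability. Fix $f\in\Exp(K)$ and $0<\varepsilon<1$, and put $\kappa:=\max_{u\in K}|u|$ and $\eta:=\varepsilon/(\kappa+2)$. Let $\Gamma$ be the positively oriented curve of points at distance $\eta$ from $[0,1]$. For $t\in\Gamma$ we have $|t|\le2$ and, because $H_K\ge0$, also $H_K(tz)\le H_K(z)+\kappa\eta|z|$. Hence
\begin{equation}\label{dil}
|f(tz)|\le\|f\|_\eta\,e^{H_K(z)+\varepsilon|z|},\qquad t\in\Gamma,\ z\in\C.
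\end{equation}
The curve $\Gamma$ separates $0$ from $\infty$, so Runge's theorem gives Laurent polynomials $R_j(t)$ that converge to $1/(t-1)$ uniformly on $\Gamma$. Compare
\[
p_j(z):=\frac1{2\pi i}\int_\Gamma f(tz)R_j(t)\,dt\qquad\text{with}\qquad f(z)=\frac1{2\pi i}\int_\Gamma \frac{f(tz)}{t-1}\,dt.
\]
Taking the residue at $t=0$ shows that $p_j$ is a polynomial, and (\ref{dil}) gives $\|f-p_j\|_\varepsilon\to0$. Since the norms increase as $\varepsilon$ decreases, this proves density.

It remains to approximate a polynomial $p$. The function $s(z):=\sin z/z=\frac12\int_{-1}^1e^{itz}\,dt$ satisfies $|s(z)|\le e^{|\Imm z|}\min\{1,1/|z|\}$. So, with $m:=\deg p+2$ and $0<\delta\le d/m$, the function $g_\delta(z):=p(z)s(\delta z)^m$ belongs to $X_L$. As $\delta\to0$, it tends to $p$ locally uniformly. Moreover, $|g_\delta(z)-p(z)|\,e^{-H_K(z)-\varepsilon|z|}$ is at most $2|p(z)|e^{-\varepsilon|z|}$, which is independent of $\delta$ and vanishes at infinity. Thus $\|g_\delta-p\|_\varepsilon\to0$ for every $\varepsilon>0$.
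\end{proof}

For non-existence we use a familiar form of the Schwarz lemma, obtained by dividing out Blaschke factors. If $G$ is holomorphic in the unit disc and has at least $k$ zeros of modulus at most $\rho<1$, then
\begin{equation}\label{schwarz}
|G(0)|\le\rho^k\sup|G|.
\end{equation}

\begin{lemma}\label{zeros}
Let $f\not\equiv 0$ be of exponential type with $K(f)=[v,w]$, where $v=w$ or $\Reee v<\Reee w$. Let $A$ be the set of those $n\in\N$ for which $f$ has a zero $\lambda_n$ with $|\lambda_n-n|<1/2$. Then $\ldens(A)=0$.
\end{lemma}

\begin{proof}
The set $\Pi:=\{z:\Reee((w-v)z)\ge0\}$ is the plane or a half-plane, and its interior contains $(0,\infty)$. On $\Pi$ we have $H_{K(f)}(z)=\Reee(wz)$. Hence $g(z):=e^{-wz}f(z)$ satisfies $h_g(0)=0$ by (\ref{ind}) and, since $f\in\Exp(K(f))$,
\begin{equation}\label{small}
|g(z)|\le C_\varepsilon e^{\varepsilon|z|}\qquad\text{for all }z\in\Pi,\ \varepsilon>0.
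\end{equation}
Suppose that $\ldens(A)>0$, and fix $M>2/\ldens(A)$. For all large real $x$, the set $A$ has at least $2x$ elements in $[1,Mx]$, hence at least $x$ elements in $[x,Mx]$.

Choose an open disc $D$ with $[1,M]\subset D\subset\Pi$, a M\"obius map $\varphi$ of $D$ onto the unit disc with $\varphi(1)=0$, and $\rho<1$ such that $|\varphi|<\rho$ on $[1,M]$. None of these depends on $x$. For $n\in A\cap[x,Mx]$, the points $\lambda_n/x$ are distinct and lie within $1/(2x)$ of $[1,M]$. So for all large $x$ the function $G(\zeta):=g(x\varphi^{-1}(\zeta))$ has at least $x$ zeros in $|\zeta|<\rho$. As $xD\subset\Pi$, (\ref{schwarz}) and (\ref{small}) give
\[
|g(x)|=|G(0)|\le\rho^x\sup_{xD}|g|\le\rho^x e^{o(x)}\qquad(x\to\infty).
\]
Thus $h_g(0)\le\log\rho<0$, a contradiction.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
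\emph{Existence.} Let $K$ be any compact convex set that contains a non-singleton segment $L\subset i\R$. Let $g\in X_L$ and $n\in\Z$. From (\ref{decay}), $H_L(z+n)=H_L(z)\le H_K(z)$ and $1+|n|\le(1+|z|)(1+|z+n|)$, we get
\begin{equation}\label{sum}
\|T_1^ng\|_\varepsilon\le\frac{C}{(1+|n|)^2}\,\sup_{z\in\C}\,(1+|z|)^2e^{-\varepsilon|z|}.
\end{equation}
So $\sum_{n\in\Z}T_1^ng$ converges absolutely in $\Exp(K)$. By Lemma \ref{dense}, Theorem \ref{crit} applies with $X_0=X_L$ and $S=T_1^{-1}$.

\emph{Non-existence.} Let $K=[v,w]$ and $f\in\FHC(T_1,\Exp(K))$; in particular, $f\not\equiv0$. There are two cases to exclude.

Suppose first that $K$ is a point or a non-vertical segment. Then so is its subset $K(f)$. Put $u(z):=ze^{wz}$ and
\[
U:=\{g\in\Exp(K):|g(z)-u(z)|<|u(z)|\text{ for }|z|=1/2\}.
\]
This set is open and contains $u$, so $T_1^nf\in U$ for a set of $n$ of positive lower density. For each such $n$, Rouch\'e's theorem gives a zero of $f$ in $|z-n|<1/2$. This contradicts Lemma \ref{zeros}.

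Suppose next that $K$ lies on a line $\Reee z=a$ with $a\ne0$. Then $H_K(x)=ax$ for real $x$; put $\varepsilon:=|a|/2$. If $a<0$, then $|T_1^nf(0)|=|f(n)|\le\|f\|_\varepsilon e^{an/2}\to0$, so the orbit of $f$ is not dense. If $a>0$, then for real $x$ and $n\ge x$ we have
\[
|f(x)|=|T_1^nf(x-n)|\le\|T_1^nf\|_\varepsilon\,e^{a(x-n)/2}.
\]
Since $\|T_1^nf\|_\varepsilon<1$ for infinitely many $n$, this forces $f\equiv0$, a contradiction.
\end{proof}

\begin{remark}
The condition defining $U$ is also open in $H(\C)$. So the first case proves \cite[Theorem 6]{Be1} as well: if $K(f)$ is a point or a non-vertical segment, then $f\notin\FHC(T_1,H(\C))$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{slow}]
The function $r\mapsto\inf_{t\ge0}(q(t)+|r-t|)$ lies between $1$ and $q$, is $1$-Lipschitz and tends to infinity. Replacing $q$ by it, we may assume that $q$ is continuous and that $q(|x\pm1|)\le2q(|x|)$ on $\R$.

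Choose a non-singleton segment $L\subset K\cap i\R$ and put $|f|_q:=\sup_{x\in\R}|f(x)|/q(|x|)$. Let $E$ be the closure of $X_L$ in the Fr\'echet space $\{f\in\Exp(K):|f|_q<\infty\}$, whose norms are $\|\cdot\|_\varepsilon+|\cdot|_q$. Then $T_1$ acts continuously on $E$. Also, $E$ is separable, because $f\mapsto(f,f/q(|\cdot|))$ embeds it in $\Exp(K)\times C_0(\R)$.

Let $g\in X_L$. By (\ref{decay}), the sum $\sum_{|n|\ge N}|g(x+n)|$ is $O(1)$ uniformly on $\R$, and $O(1/N)$ uniformly for $|x|\le N/2$. Hence, uniformly over finite sets $F\subset\{n\in\Z:|n|\ge N\}$,
\[
\Big|\sum_{n\in F}T_1^ng\Big|_q=O\Big(\frac1N+\sup_{r\ge N/2}\frac1{q(r)}\Big)\longrightarrow0\qquad(N\to\infty).
\]
Together with (\ref{sum}), this shows that $\sum_{n\in\Z}T_1^ng$ converges unconditionally in $E$. Theorem \ref{crit} gives some $f\in\FHC(T_1,E)$, and $|f|_q<\infty$. By Lemma \ref{dense}, the continuous inclusion $E\to\Exp(K)$ has dense range, so $f\in\FHC(T_1,\Exp(K))$.
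\end{proof}

\end{document}
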